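# Online sorting and online TSP: short proofs of the $\Theta(\sqrt n)$ bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm for *online sorting* receives $n$ reals one at a time and commits each to a free cell of an array of size $n$. It pays the total absolute difference between neighboring cells. Abrahamsen, Bercea, Beretta, Klausen, and Kozma (ESA 2024) proved that the competitive ratio is $\Theta(\sqrt n)$, with or without randomization. We give short, self-contained proofs of both halves of this theorem and of its extension to metric spaces:

- *upper bound:* a deterministic algorithm without recursion or doubling is $13\sqrt n$-competitive on arbitrary reals;
- *lower bound:* one double count shows that every randomized algorithm has ratio at least $(\frac14-o(1))\sqrt n$ on inputs from $[0,1]$;
- *online TSP:* the same placement rule gives ratio $31\sqrt n$ in every metric space, recovering a theorem of Bertram (ESA 2025).

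## 1 Introduction

In online sorting, reals $x_1,\dots,x_n$ arrive in order, and $n$ is known in advance. Each item must be written into an empty cell of an array $A[1],\dots,A[n]$ before the next is shown, and it is never moved. The cost is $\sum_{i=1}^{n-1}|A[i+1]-A[i]|$.

The problem is due to Aamand, Abrahamsen, Beretta, and Kleist [1]. For inputs that lie in $[0,1]$ and include both endpoints, they placed the deterministic competitive ratio between $\sqrt{n/2}$ and $18\sqrt n$. Abrahamsen et al. [2] extended the upper bound to arbitrary reals, and the lower bound to randomized algorithms facing an oblivious adversary. We reprove this result, their first main theorem, with explicit constants.

**Theorem 1** (cf. [2, Theorem 1]). *Online sorting has competitive ratio $\Theta(\sqrt n)$ for both deterministic and randomized algorithms. More precisely, for every $n\ge2$:*

1. *some deterministic algorithm has ratio at most $13\sqrt n$ on arbitrary reals;*
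2. *every randomized algorithm has ratio at least $\frac{n-1}{4\lceil\sqrt n\rceil}$, even on inputs from $[0,1]$.*

Subsequent work has treated larger arrays [4], stochastic inputs [7, 8], predictions [5], and recourse [3]. The earlier proofs of Theorem 1 that we know are those of [2] and their adaptations by Bertram [6]. They compare with ours as follows.

- *Upper bound.* The algorithms of [1, 2, 6] group similar items into blocks, fill about half of the array, and recurse on a virtual array made of the remaining cells. In [2, 6], a doubling scheme on top of this handles the unknown scale. We keep the grouping and remove both layers. We rescale to the current range at every step, and the resulting drift telescopes. We allocate space by halving the largest gap, a rule that [2, §3.1] uses for the uniform metric. The sum $\sum_{m\le n}1/\sqrt m$ then bounds both the number of blocks and the rounding errors.
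- *Lower bound.* As in [2], the input repeats a grid of values and then turns constant. The analysis in [2] classifies partial arrays by their number of gaps, proves a lemma for each class, and solves two coupled recurrences by induction. We need none of these steps, because each pair of neighboring cells can be charged separately. If the two cells are filled at nearby times, their values differ. If they are filled at distant times, the switch to the constant is likely to fall in between.

Accounting by pairs of neighboring cells also appears in Hu's $\Omega(\log n)$ bound for stochastic inputs [8]. Our inequality (3) below weighs the cost on one input against the cost on deviations from it, so it is akin to the consistency–robustness trade-off of Bercea et al. [5]. We have not examined their proofs and claim no priority over them.

**Online TSP.** Replacing the reals by points of a metric space gives *online TSP*. Theorem 2 of [2] bounds its competitive ratio in $\mathbb R^d$ by $\sqrt d\,2^d\cdot O(\sqrt{n\log n})$. Bertram [6] improved this to $52\sqrt n$ for all metrics, using nets of geometrically growing radius. Such nets combine with our placement rule to give a short proof of his result.

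**Theorem 2** (cf. [6, Theorem 1]). *In every metric space, online TSP has a deterministic algorithm with competitive ratio at most $31\sqrt n$.*

**Paper structure.** Theorem 1 is proved in §2 and Theorem 2 in §3. Neither proof relies on an outside result. Two open questions follow in §4. The uniform-metric and stochastic results of [2] are separate theorems that we do not treat.

## 2 Competitiveness for online sorting

For an input $X=(x_1,\dots,x_n)$, let $\mathcal A(X)$ be the cost of algorithm $\mathcal A$, and let $\mathrm{OPT}=\mathrm{OPT}(X)$ be the least cost of any arrangement. For reals, $\mathrm{OPT}=\max_t x_t-\min_t x_t$. The competitive ratio of $\mathcal A$ is the supremum of $\mathbb E[\mathcal A(X)]/\mathrm{OPT}(X)$ over inputs of length $n$ with $\mathrm{OPT}(X)>0$. We write $d(x,y)=|x-y|$.

When $x_t$ arrives, $m_t=n-t+1$ cells are empty. We will use

$$\sum_{t=1}^n\frac1{\sqrt{m_t}}\le2\sqrt n. \tag{1}$$

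### 2.1 Upper bound

**Claim 3.** *There is a deterministic online algorithm $\mathcal A$ with $\mathcal A(X)\le13\sqrt n\cdot\mathrm{OPT}$ for all $X\in\mathbb R^n$.*

The algorithm gives each arriving item $x_t$ a *color*, an integer $c_t$ with $0\le c_t<\sqrt{m_t}$. The integers in this range are the colors *live* at time $t$. There are $\lceil\sqrt n\rceil$ live colors at the start, and a color that stops being live never returns.

A *link* is a pair of times $s<t$ such that $x_t$ is the next item after $x_s$ with the same color. Let $V$ be the sum of $d(x_s,x_t)$ over all links. We first show how to place colored items, and then choose colors that make $V$ small.

**Lemma 4.** *Items that arrive with live colors can be placed online at cost at most $V+7\sqrt n\cdot\mathrm{OPT}$.*

*Proof.* We maintain a partition of the array into intervals called *blocks*, starting with a single block. Each block is filled from left to right, and is *open* while it has an empty cell. An open block may be *owned* by one color; the initial block is unowned. Ownership ends when the block becomes full or the color stops being live. Item $x_t$ is handled as follows.

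1. If $c_t$ owns no block and all open blocks are owned, *cut* a block with the most empty cells in the middle of its empty part. The left piece keeps the owner, and the right piece is unowned.
2. If $c_t$ owns no block, it *claims* an unowned open block.
3. Put $x_t$ in the leftmost empty cell of the block owned by $c_t$.

At a cut, the open blocks belong to distinct live colors other than $c_t$, so there are at most $\lceil\sqrt{m_t}\rceil-1<\sqrt{m_t}$ of them. The block being cut therefore has $e>\sqrt{m_t}\ge1$ empty cells. Each piece receives at least $\lfloor e/2\rfloor\ge e/3>\sqrt{m_t}/3$ of these. In particular both pieces are open, and the rule is well defined.

To count blocks, give the cell filled at time $t$ the weight $1/\sqrt{m_t}$. Weights increase with time, so each piece of a cut has total weight more than $1/3$. Unless there is no cut at all, every final block is such a piece. By (1), there are at most $6\sqrt n$ final blocks.

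From one of its claims until the next (or until the end), a color fills consecutive cells in order of arrival. So the final array splits into runs, one per claim, and neighbors within a run form a link. Apart from its first claim, a color claims a block only after completing its previous one. A full block is never cut, so there are at most $\lceil\sqrt n\rceil+6\sqrt n$ runs.

Neighbors within runs cost at most $V$ in total. There are at most $7\sqrt n$ boundaries between runs, and each costs at most $\mathrm{OPT}$. ∎

*Proof of Claim 3.* Let $a_t$ and $b_t$ be the minimum and maximum of $x_1,\dots,x_t$, and put $w_t=(b_t-a_t)/\sqrt{m_t}$. Then $a_t$ is nonincreasing and $w_t$ is nondecreasing. Since $\lceil\sqrt{m_t}\rceil$ consecutive closed intervals of length $w_t$ cover $[a_t,b_t]$, we can choose a live color $c_t$ such that

$$x_t=a_t+c_tw_t+r_t,\qquad 0\le r_t\le w_t .$$

A link $(s,t)$ of color $c$ then satisfies

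$$|x_t-x_s|\le(a_s-a_t)+c\,(w_t-w_s)+w_t .$$

Over the links of one color, the first two terms telescope. Each sums to at most $\mathrm{OPT}$, because $a_1-a_n\le\mathrm{OPT}$ and $c\,w_t\le\mathrm{OPT}$ while $c$ is live. Over all links, the third term sums to at most $2\sqrt n\cdot\mathrm{OPT}$ by (1). Hence

$$V\le\left(2\lceil\sqrt n\rceil+2\sqrt n\right)\mathrm{OPT}\le6\sqrt n\cdot\mathrm{OPT},$$

and Lemma 4 gives the claim. ∎

### 2.2 Lower bound

**The inputs.** Let $n\ge2$ and $k=\lceil\sqrt n\rceil$. For $t,\tau\in\{1,\dots,n\}$, define

$$y_t=\frac12+\frac{t\bmod k}{2k},\qquad X_\tau=(y_1,\dots,y_\tau,0,\dots,0)\in[0,1]^n .$$

Each of these $n$ inputs has $0<\mathrm{OPT}(X_\tau)\le1$.

**Claim 5.** *For every randomized online algorithm $\mathcal A$, there is a $\tau$ with $\mathbb E[\mathcal A(X_\tau)]\ge\frac{n-1}{4k}$.*

*Proof.* Fix the random choices of $\mathcal A$ and run it on $X_n=(y_1,\dots,y_n)$. For each pair of neighboring cells, record the times $s<t$ at which its two cells are filled. Let $P$ be the set of these $n-1$ pairs $(s,t)$. Then $\mathcal A(X_n)=\sum_{(s,t)\in P}|y_s-y_t|$.

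Take $(s,t)\in P$ and any of the $t-s$ values of $\tau$ with $s\le\tau<t$. The first $\tau$ steps on $X_\tau$ are the same as on $X_n$. After these steps, one of the two cells holds $y_s\ge\frac12$. The other is still empty, so it later receives a $0$. This pair of cells thus contributes at least $\frac12$ to $\mathcal A(X_\tau)$, and

$$\sum_{\tau=1}^{n-1}\mathcal A(X_\tau)\ge\sum_{(s,t)\in P}\frac{t-s}2. \tag{2}$$

If $s\not\equiv t\pmod k$, then $|y_s-y_t|\ge\frac1{2k}$. Otherwise $t-s\ge k$, and so $\frac{t-s}{2n}\ge\frac1{2k}$. Together with (2), this gives

$$\mathcal A(X_n)+\frac1n\sum_{\tau=1}^{n-1}\mathcal A(X_\tau)\ \ge\sum_{(s,t)\in P}\left(|y_s-y_t|+\frac{t-s}{2n}\right)\ \ge\ \frac{n-1}{2k}. \tag{3}$$

Now take expectations over the random choices. The coefficients on the left sum to less than $2$, so some $\tau$ has $\mathbb E[\mathcal A(X_\tau)]\ge\frac{n-1}{4k}$. ∎

This $\tau$ does not depend on the outcome of the random choices, so the adversary is oblivious. Claims 3 and 5 prove Theorem 1.

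The middle term of (3) explains the square root. It is the $\ell_1$-length of a path through the $n$ points $(\frac t{2n},y_t)$. These form a slightly sheared grid in the plane, with spacing of order $1/\sqrt n$.

## 3 Competitiveness for online TSP

Now let $d$ be any metric, and let the cost be $\sum_{i=1}^{n-1}d(A[i],A[i+1])$. Put $L_t=\mathrm{OPT}(x_1,\dots,x_t)$. By the triangle inequality, deleting items cannot increase the optimum. Hence $L_t$ is nondecreasing, and any two of $x_1,\dots,x_t$ are within distance $L_t\le\mathrm{OPT}$.

The only property of distances used in Lemma 4 is that they are at most $\mathrm{OPT}$. The lemma therefore still applies, and Theorem 2 follows from the next claim.

**Claim 6.** *In every metric space, live colors can be chosen online so that $V\le24\sqrt n\cdot\mathrm{OPT}$.*

*Proof.* Round $\sqrt{m_t}$ down to a power of two $k_t\ge1$. Round $L_t$ up to a power of two $D_t$, allowing negative exponents, with $D_t=0$ if $L_t=0$. A *phase* is a maximal time interval on which $(k_t,D_t)$ has a constant value $(k,D)$. Both sequences are monotone, so no two phases have the same value.

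Each phase starts with an empty list of *centers*, indexed from $0$. If $x_t$ is within distance $D/k$ of a center, its color is the index of one such center. Otherwise $x_t$ is appended to the list, and its color is its own index.

The centers of a phase are pairwise more than $D/k$ apart. A path through $k+1$ of them would have length more than $D\ge L_t$, so there are at most $k$. Thus $c_t<k\le\sqrt{m_t}$, and the color is live.

Consider a link $(s,t)$. If $x_t$ is not a center, its color was used earlier in the same phase. So $x_s$ also belongs to this phase, and both items are within $D_t/k_t$ of the same center. Hence

$$d(x_s,x_t)\le 2D_t/k_t\le8\,\mathrm{OPT}/\sqrt{m_t}.$$

By (1), these links contribute at most $16\sqrt n\cdot\mathrm{OPT}$.

If $x_t$ is a center, then $d(x_s,x_t)\le D_t$. These links contribute at most $kD$ in phase $(k,D)$. Summing over all powers of two $k\le k_1$ and $D\le D_n$ gives at most $(2k_1)(2D_n)\le8\sqrt n\cdot\mathrm{OPT}$. ∎

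As usual in competitive analysis, running time is unrestricted here. For a polynomial-time algorithm, replace $L_t$ by twice the largest minimum spanning tree weight among the prefixes seen so far. This quantity is nondecreasing and lies between $L_t$ and $2\,\mathrm{OPT}$, so the bound on $V$ at most doubles.

## 4 Conclusion and open questions

The upper bound of Theorem 1 comes down to a weight count and a telescoping sum, and the lower bound to inequality (3). The explicit constants suggest two questions.

**Online sorting of reals.** What is the best leading constant, and does randomization change it? Theorem 1 places it between $\frac14$ and $13$. For deterministic algorithms it is at least $1/\sqrt2$ by [1].

**Online TSP.** Claim 6 still rounds the scale to powers of two, which Claim 3 avoids. Is there an equally simple coloring for general metrics that needs no phases?

## References

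[1] A. Aamand, M. Abrahamsen, L. Beretta, and L. Kleist. Online sorting and translational packing of convex polygons. *SODA 2023*, 1806–1833. arXiv:2112.03791.

[2] M. Abrahamsen, I. O. Bercea, L. Beretta, J. Klausen, and L. Kozma. Online sorting and online TSP: randomized, stochastic, and high-dimensional. *ESA 2024*, LIPIcs 308, Article 5. arXiv:2406.19257.

[3] Y. Azar, S. Bhore, D. Dey, D. Panigrahi, O. Vardi, and I. Zhang. Online and fully-dynamic sorting. arXiv:2611.20473, 2026.

[4] Y. Azar, D. Panigrahi, and O. Vardi. Nearly tight bounds for the online sorting problem. arXiv:2508.14287, 2025.

[5] I. O. Bercea, G. S. Brodal, J. Iacono, L. Kozma, and D. Panigrahi. Learning-augmented online sorting and TSP. *ESA 2026*, LIPIcs 388, Article 78.

[6] C. Bertram. Online metric TSP. *ESA 2025*, LIPIcs 351, Article 80. arXiv:2504.17716.

[7] D. A. Hermansen. Optimal stochastic online sorting. *ESA 2026*, LIPIcs 388, Article 142.

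[8] Y. Hu. Nearly optimal bounds for stochastic online sorting. *SODA 2026*. arXiv:2508.07823.
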